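\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sMod}{\mbox{-}\underline{\mathrm{Mod}}}
\newcommand{\smod}{\mbox{-}\underline{\mathrm{mod}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\kos}[1]{k/\!\!/#1}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{The Phantom Number and the Sectional Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the phantom number of every finite group $G$ is bounded below, up to a logarithmic factor, by the sectional $p$-rank $s$ of $G$. More precisely, the nilpotency index of the phantom ideal in the stable category of $k[G]$, over a large field of characteristic $p$, is at least $s/(3+\lceil\log_p s\rceil)$ for odd $p$, and at least half of this for $p=2$. The same holds for the dimension of the stable category plus one, and there are corresponding bounds for the representation dimension and Loewy length of a block. The theorem of Rouquier and Oppermann gives such bounds in terms of the $p$-rank, which can be as small as a multiple of $\sqrt{s}$. If the Sylow $p$-subgroups have class $c$, the phantom number is at most $(3^c+c)s$. For groups of bounded class it is thus determined by $s$ up to a logarithmic factor, and up to a constant factor when $p\geq s$.

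The lower bound rests on nonzero tensor products of phantom morphisms, built from pencils of cohomology classes that are nilpotent in general. The upper bound refines the Loewy length bound of Fu and Herzog.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ a field whose characteristic $p$ divides $|G|$. A morphism $f:X\to Y$ of the stable category $k[G]\sMod$ is a \emph{phantom} if $fc=0$ for every morphism $c:C\to X$ with $C$ finite dimensional. The notion comes from topology~\cite{AW}, and was brought into modular representation theory by Gnacadja~\cite{Gn} and Benson and Gnacadja~\cite{BG}. The phantoms form an ideal $\Phi$. For spectra $\Phi^2=0$~\cite{ChS}, but Benson~\cite{Ben} showed that this can fail for group algebras. Fu and Herzog~\cite{FH} answered a question of Benson and Gnacadja by proving that $\Phi^{\ell-1}=0$, where $\ell\leq|G|$ is the Loewy length of $k[G]$. So if $\ph k[G]$ denotes the nilpotency index of $\Phi$, the \emph{phantom number}
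$$\ph_p(G)=\sup_k\;\ph k[G]$$
is finite. This article is concerned with the features of $G$ that govern its size.

The finite dimensional counterpart of $\ph k[G]$ is $1+\sdim k[G]$, where $\sdim$ denotes Rouquier's dimension~\cite{R1} of the stable category of finite dimensional modules. Rouquier~\cite{R2}, for $p=2$, and Oppermann~\cite{O1}, for all $p$, proved that $1+\sdim k[G]$ is at least the $p$-rank $r$ of $G$. This settled Benson's conjecture that the Loewy length of a block exceeds the $p$-rank of its defect group. Bergh, Iyengar, Krause and Oppermann~\cite{BIKO} obtained the same bound from the Krull dimension of the cohomology ring. For abelian groups $r$ has the right order of magnitude, as the tensor product bound of Xi~\cite{Xi} shows.

The $p$-rank records elementary abelian subgroups. The \emph{sectional $p$-rank} $s$ is the largest rank of an elementary abelian $p$-group of the form $H/K$, with $K\trianglelefteq H\leq G$. It can be of the order of $r^2$, as in the groups of Ol'shanskii~\cite{Ols}. The Krull dimension of cohomology does not see these sections. Our main result is that phantoms do, in every finite group. Put
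$$b_p(s)=\frac{s}{3+\lceil\log_p s\rceil}\quad(p\mbox{ odd}),\qquad b_2(s)=\frac{s}{2(3+\lceil\log_2 s\rceil)}.$$

\medskip
\noindent{\bf Theorem~\ref{lower}.} {\it Let $G$ be a finite group of sectional $p$-rank $s\geq1$. If $|k|\geq\aleph_s$, then $\ph k[G]\geq b_p(s)$. If $k$ is uncountable, then $1+\sdim k[G]\geq b_p(s)$.}
\medskip

Some hypothesis on $k$ is needed in the first statement, because $\Phi^2=0$ over a countable field~\cite{BG}. The following consequence needs no such hypothesis. It passes from rank to sectional rank in the theorem of Rouquier and Oppermann, at the cost of the logarithm.

\medskip
\noindent{\bf Corollary~\ref{blocks}.} {\it Let $B$ be a block over an algebraically closed field, whose defect groups have sectional rank $s\geq1$. The Loewy length and the representation dimension of $B$ are at least $1+b_p(s)$.}
\medskip

An argument that goes back to Thompson~\cite{Th} reduces Theorem~\ref{lower} to central extensions of abelian groups. For these we prove a sharper statement.

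\medskip
\noindent{\bf Theorem~\ref{central}.} {\it Let $Z$ be a central subgroup of rank $m$ of a finite $p$-group $H$, with $H/Z$ abelian of rank $d$. Suppose that $1\leq n<d-m(2+\lceil\log_p n\rceil)$. If $|k|\geq\aleph_n$, then some tensor product of $n$ phantoms in $k[H]\sMod$ is nonzero. If $k$ is uncountable, then $\sdim k[H]\geq n$.}
\medskip

The phantoms come from pencils of classes inflated from $H/Z$. The use of families of modules follows Rouquier and Oppermann~\cite{R1,O2}, and the counting argument is modelled on those of Osofsky~\cite{Os} and Baer and Lenzing~\cite{BL}. The difficulty is that inflation can make the relevant classes nilpotent, so that support varieties over $H$ give no information about them. Moreover, the spectral sequence of the extension has differentials that we cannot compute. Theorem~\ref{inflation} gets around both problems. It says that, up to radical, an inflated class of degree $N$ can annihilate a Koszul object only on account of about $m\log_pN$ equations.

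In the other direction, we replace the Loewy series used in~\cite{FH} with a resolution adapted to a weighted filtration of the group algebra.

\medskip
\noindent{\bf Theorem~\ref{upper}.} {\it If a Sylow $p$-subgroup of $G$ has sectional rank $s\geq1$ and nilpotency class $c$, then $\ph k[G]$ and $1+\sdim k[G]$ are at most $(3^c+c)s$, for every field $k$ of characteristic $p$.}
\medskip

This bound involves neither the prime nor the exponent of the group. Together the two theorems give
$$b_p(s)\;\leq\;\ph_p(G)\;\leq\;(3^c+c)s.$$
Thus $\ph_p(G)=s^{1+o(1)}$ for groups of bounded class, uniformly in $p$. Theorem~\ref{central} can be more precise. An extraspecial group of order $2^{1+2n}$ has $2$-rank at most $n+1$, but its phantom number is $2n+O(\log n)$ (Example~\ref{extraspecial}).

It seems likely that $\ph_p(G)$ lies between two absolute constant multiples of $s$ for every finite group. We fall short of this in two respects: the lower bound loses a logarithm when $p$ is small relative to $s$, and the upper bound depends on the class.

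\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p$ and $\otimes$ means $\otimes_k$. Let $\Lambda$ be a finite dimensional self-injective $k$-algebra, and $\Sigma=\Omega^{-1}$ the suspension of $\Lambda\sMod$. We write $\ph\Lambda$ for the least $n$ with $\Phi^n=0$. The number $\sdim\Lambda$ is the least $n$ for which there is a finite dimensional module $N$ with the following property: every finite dimensional module is stably a summand of an $(n+1)$-fold extension of finite sums of modules $\Sigma^iN$, $i\in\bbZ$.

If $\mathcal X$ is a class of objects closed under $\Sigma^{\pm1}$, a morphism $f$ is an \emph{$\mathcal X$-ghost} if $\sHom(X,f)=0$ for all $X\in\mathcal X$. Phantoms are the ghosts for the class of finite dimensional modules.

\begin{lemma}[The Ghost Lemma {\cite{Chr}, \cite[Lemma 4.11]{R1}}]\label{ghost}
If $M$ is a summand of an $n$-fold extension of direct sums of objects of $\mathcal X$, then every composition of $n$ $\mathcal X$-ghosts with domain $M$ is zero.
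\end{lemma}

Let $\Gamma$ also be self-injective. Then $\Gamma$ \emph{separably divides} $\Lambda$~\cite{BE} if there are finite dimensional bimodules ${}_\Lambda U_\Gamma$ and ${}_\Gamma V_\Lambda$, projective on each side, such that $\Gamma$ is a bimodule summand of $V\otimes_\Lambda U$. If $H\leq G$, then $k[H]$ separably divides $k[G]$, and the converse holds if $H$ is a Sylow $p$-subgroup. Over an algebraically closed field, a block and the group algebra of its defect group separably divide each other~\cite{Lin}.

\begin{lemma}\label{transfer}
If $\Gamma$ separably divides $\Lambda$, then $\ph\Gamma\leq\ph\Lambda$ and $\sdim\Gamma\leq\sdim\Lambda$.
\end{lemma}

\begin{proof}
The bimodules induce exact functors between the stable categories. These preserve finite dimensional modules, and the identity of $\Gamma\sMod$ is a summand of their composition. This gives the second inequality. A finite dimensional submodule of $U\otimes_\Gamma X$ lies in $U\otimes_\Gamma X'$ for some finite dimensional $X'\subseteq X$. So $U\otimes_\Gamma-$ preserves phantoms, which gives the first.
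\end{proof}

For a group algebra, the same argument shows that $f\otimes Y$ is a phantom whenever $f$ is. Hence a tensor product of $n$ phantoms belongs to $\Phi^n$.

Let $D^b(H)$ be the bounded derived category of finite dimensional $k[H]$-modules, and write $H^i(H,X)=\mathrm{Hom}(k,\Sigma^iX)$. A class $\zeta\in H^e(H,k)$, $e>0$, defines a \emph{Koszul object} by the triangle
$$\Sigma^{-e}k\xrightarrow{\ \zeta\ }k\xrightarrow{\ \eta\ }\kos{\zeta}\xrightarrow{\ \partial\ }\Sigma^{1-e}k.$$
Its cohomology lies in degrees $0$ and $e-1$. We say that $\zeta$ \emph{annihilates} an object $E$ if the morphism $\zeta\otimes E$ is zero. The canonical functor $D^b(H)\to k[H]\smod$ is exact and preserves tensor products. The following facts are standard (cf.~\cite[\S3]{BIKO}).

\begin{lemma}\label{koszul}
\begin{enumerate}
\item The class $\zeta^2$ annihilates $\kos\zeta$.
\item If $\zeta$ annihilates $E$, then $\eta\otimes E$ is a split monomorphism and $\partial\otimes E$ is a split epimorphism.
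\item If the cohomology of $E$ lies in degrees $0,\dots,n$ and $e>n$, then a nonzero morphism $E\to\Sigma^eE$ remains nonzero in the stable category.
\item Let $\zeta_1,\dots,\zeta_l,u$ be homogeneous elements of $H^{\ev}(H,k)$ of positive degree. If $u$ acts locally nilpotently on $H^*(H,\bigotimes_i\kos{\zeta_i})$, then $u\in\sqrt{(\zeta_1,\dots,\zeta_l)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\zeta\otimes(\kos\zeta)$ vanishes when composed with $\eta$, so it factors through $\partial$. It also vanishes when followed by $\partial$. This proves (1). For (2), tensor the triangle with $E$. For (3), the complex $E^*\otimes E$ has cohomology in degrees at most $n$, so its ordinary and Tate hypercohomology agree above degree $n$.

For (4), let $\mathfrak p$ be a prime containing the $\zeta_i$. Each $H^*(H,X)$ is a finitely generated $H^{\ev}(H,k)$-module, and $H^*(H,X\otimes\kos{\zeta_i})$ contains $H^*(H,X)/\zeta_iH^*(H,X)$. By Nakayama's Lemma and induction, $H^*(H,\bigotimes_i\kos{\zeta_i})_{\mathfrak p}\neq0$. Thus $u\in\mathfrak p$.
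\end{proof}

\section{Pencils of Modules}

Let $H$ be a finite group and $x,y\in H^e(H,k)$, $e>0$. Represent $x$ and $y$ by homomorphisms $\Omega^ek\to k$, and fix an exact sequence
\begin{equation}\label{syz}
0\to\Omega^ek\to Q\to\Omega^{e-1}k\to0
\end{equation}
with $Q$ finite dimensional and projective. Put $R=k[t]$. For an $R$-module $N$, with trivial action of $H$, let $M(N)$ be the cokernel of
$$N\otimes\Omega^ek\to N\oplus(N\otimes Q),\qquad a\otimes v\mapsto\big(x(v)a-y(v)ta,\;-a\otimes v\big).$$
There is a natural exact sequence $0\to N\to M(N)\to N\otimes\Omega^{e-1}k\to0$. So $M$ is an exact functor to $k[H]$-modules, and it commutes with direct limits.

Write $\mcM=M(R)$ and, for $\lambda\in k$, $M_\lambda=M(R/(t-\lambda))$. Then $M_\lambda$ is stably isomorphic to $\kos{(x-\lambda y)}$, and there is a triangle
\begin{equation}\label{fibre}
\mcM\xrightarrow{\ t-\lambda\ }\mcM\xrightarrow{\ \rho_\lambda\ }M_\lambda\xrightarrow{\ \delta_\lambda\ }\Sigma\mcM.
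\end{equation}
The morphism $\kappa_\lambda=\Sigma\rho_\lambda\circ\delta_\lambda$ is the class of the self-extension $M(R/(t-\lambda)^2)$ of $M_\lambda$.

\begin{lemma}\label{kappa}
Up to sign, $\kappa_\lambda$ is the composition
$$M_\lambda\xrightarrow{\ \partial\ }\Omega^{e-1}k\xrightarrow{\ y\ }\Sigma k\xrightarrow{\ \Sigma\eta\ }\Sigma M_\lambda.$$
\end{lemma}

\begin{proof}
Up to sign, the presentation $0\to\Omega^ek\to k\oplus Q\to M_\lambda\to0$ is the pullback of (\ref{syz}) along $\partial$. Lift $k\oplus Q\to M_\lambda$ to $M(R/(t-\lambda)^2)$ by means of the element $1\in R/(t-\lambda)^2$. The lift sends $v\in\Omega^ek$ to $y(v)(t-\lambda)$. The self-extension is therefore the pushout of the presentation along $\eta y$.
\end{proof}

For an infinite subset $S\subseteq k$, let $L_S\subseteq k(t)$ be the $R$-submodule generated by the fractions $(t-\lambda)^{-1}$, $\lambda\in S$. Partial fractions give $L_S/R=\bigoplus_{\lambda\in S}R/(t-\lambda)$, and hence a triangle
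\begin{equation}\label{poles}
\mcM\to M(L_S)\xrightarrow{\ \pi\ }\bigoplus_{\lambda\in S}M_\lambda\xrightarrow{\ (\delta_\lambda)\ }\Sigma\mcM.
\end{equation}
The module $M(L_S)$ has dimension $|S|$. Define
$$\varphi_S=\Big(\bigoplus_{\lambda\in S}\delta_\lambda\Big)\circ\pi\;:\;M(L_S)\to\bigoplus_{\lambda\in S}\Sigma\mcM.$$

\begin{lemma}\label{peel}
The morphism $\varphi_S$ is a phantom. Suppose that $S$ is uncountable, that $f:X\to Y$ is a morphism with $\dim_kX<|S|$, and that $\varphi_S\otimes f=0$. Then $\kappa_\lambda\otimes f=0$ for all $\lambda\in S$ outside a set of cardinality less than $|S|$.
\end{lemma}

\begin{proof}
A finite dimensional submodule of $M(L_S)$ lies in $M(L')$ for some finitely generated $L'\subseteq L_S$. As $L'$ is free, the map $L'\to\bigoplus R/(t-\lambda)$ lifts to $\bigoplus R$. So the restriction of $\pi$ to $M(L')$ factors through $\bigoplus\rho_\lambda$, and $\varphi_S$ vanishes on $M(L')$.

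If $\varphi_S\otimes f=0$, the morphism $\bigoplus(\delta_\lambda\otimes f)$ vanishes when composed with $\pi\otimes X$. By (\ref{poles}) it factors through a morphism
$$g:\Sigma\mcM\otimes X\to\bigoplus_{\lambda\in S}\Sigma\mcM\otimes Y.$$
The domain of $g$ has dimension less than $|S|$. So a homomorphism representing $g$ has fewer than $|S|$ nonzero components. If its $\lambda$-component is zero, then $\delta_\lambda\otimes f=0$, and therefore $\kappa_\lambda\otimes f=0$.
\end{proof}

The next result reduces the construction of long compositions of phantoms to a statement about finite dimensional objects.

\begin{proposition}\label{criterion}
Let $n\geq1$ and $x_0,\dots,x_n\in H^2(H,k)$. For $\mu\in k^n$ put
$$E_\mu=\bigotimes_{i=1}^n\kos{(x_i-\mu_ix_0)}.$$
Suppose that $x_0^{pn}$ does not annihilate $E_\mu$ in $D^b(H)$ whenever $\mu_1,\dots,\mu_n$ are algebraically independent over $\Fp$.
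\begin{enumerate}
\item If $|k|\geq\aleph_n$, then some tensor product of $n$ phantoms is nonzero.
\item If $k$ is uncountable, then $\sdim k[H]\geq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply the construction above to the $n$ pairs $(x,y)=(x_i^p,x_0^p)$, using a superscript $i$ for the $i$th pair. Let $\mu_1,\dots,\mu_n$ be algebraically independent over $\Fp$, and put $\lambda_i=\mu_i^p$. We claim that
\begin{equation}\label{product}
\kappa^1_{\lambda_1}\otimes\cdots\otimes\kappa^n_{\lambda_n}\neq0.
\end{equation}
The class $x_i^p-\lambda_ix_0^p=(x_i-\mu_ix_0)^p$ annihilates $E_\mu$, by Lemma~\ref{koszul}(1). Tensor the morphism in (\ref{product}) with $E_\mu$. By Lemmas~\ref{kappa} and~\ref{koszul}(2), the result is a suspension of $\pm x_0^{pn}\otimes E_\mu$, preceded by a split epimorphism and followed by a split monomorphism. The cohomology of $E_\mu$ lies in degrees $0,\dots,n$, and $2pn>n$. So the claim follows from the hypothesis and Lemma~\ref{koszul}(3).

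(1) Choose sets $S_i$ of $p$th powers in $k$ with $|S_i|=\aleph_i$, and suppose that $\varphi^1_{S_1}\otimes\cdots\otimes\varphi^n_{S_n}=0$. We replace the factors one at a time, for $i=n,n-1,\dots,1$. At step $i$, the tensor product of the other factors has a domain of dimension at most $\aleph_{i-1}$. Lemma~\ref{peel} therefore allows us to replace $\varphi^i_{S_i}$ with $\kappa^i_{\lambda_i}$, keeping the tensor product zero, for some $\lambda_i\in S_i$ transcendental over $\Fp(\lambda_{i+1},\dots,\lambda_n)$. After the last step we have contradicted (\ref{product}).

(2) Let $N$ be a finite dimensional module. Choose a countable subfield $k_0$ over which $N$ and the pencils are defined, and choose the $\mu_i$ algebraically independent over $k_0$. The morphism in (\ref{product}) is a composition of $n$ morphisms $\kappa^i_{\lambda_i}\otimes X_i$, where $X_i$ is finite dimensional and defined over $k_i=k_0(\lambda_j:j\neq i)$.

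For each integer $l$, the $k[t]$-module $\sHom(\Sigma^lN,\Sigma\mcM^i\otimes X_i)$ is extended from a $k_i[t]$-module. Since $\lambda_i$ is transcendental over $k_i$, multiplication by $t-\lambda_i$ is injective on it. By (\ref{fibre}), the morphism $\delta^i_{\lambda_i}\otimes X_i$ is a ghost for the suspensions of $N$. Hence so is $\kappa^i_{\lambda_i}\otimes X_i$. By Lemma~\ref{ghost}, the module $\bigotimes_iM^i_{\lambda_i}$ is not a summand of an $n$-fold extension of sums of suspensions of $N$.
\end{proof}

\section{Central Extensions}

In this section $H$ is a finite $p$-group, $Z$ is a central subgroup of rank $m$, and $A=H/Z$. The constructions that precede Theorem~\ref{inflation} are made over $\Fp$ and then extended to $k$.

Let $I$ be an injective resolution of the trivial $k[H]$-module, and regard $C=I^Z$ as a complex of $k[A]$-modules. Its cohomology is $H^*(Z,k)$, with trivial action of $A$. A comparison map $I\otimes I\to I$ gives a product $C\otimes C\to C$ that induces the cup product. For $X\in D^b(A)$ there is a natural isomorphism
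\begin{equation}\label{descent}
H^*(A,X\otimes C)\cong H^*(H,X).
\end{equation}
The hypercohomology spectral sequence of $C$ is the Lyndon--Hochschild--Serre spectral sequence of the extension.

Write $Z$ as a product of $m$ cyclic groups. Then $H^*(Z,k)$ has a basis of monomials
$$\prod_{j=1}^ma_j^{\epsilon_j}b_j^{n_j},\qquad\epsilon_j\in\{0,1\},\quad n_j\geq0,$$
where $a_j$ has degree $1$ and $b_j$ degree $2$. For a factor of order $2$ we take $b_j=a_j^2$. Classes of degree one are transgressive, and stable cohomology operations preserve transgressive classes (see~\cite[\S4.8]{B2}). The class $b_j$ is a Bockstein of the projection onto the $j$th factor, viewed as a class of degree one, and its powers $b_j^{p^i}$ are obtained from it by Steenrod operations. So all the classes $a_j$ and $b_j^{p^i}$ are transgressive.

A class $z\in H^n(Z,k)$, $n>0$, is transgressive precisely when it is induced by a morphism $\Sigma^{-n}k\to\tau^{\geq1}C$ in the derived category of $k[A]$. Pulling back the triangle $k\to C\to\tau^{\geq1}C\to\Sigma k$ along such a morphism gives a class $\theta\in H^{n+1}(A,\Fp)$ and a morphism
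$$T=\kos\theta\longrightarrow C$$
that maps $H^*(T)$ isomorphically onto the span of $1$ and $z$. In even degree this can be extended to the first $p$ powers of $z$. The class $\zeta$ below plays the part of Kudo's transgression.

\begin{lemma}\label{cells}
Let $z$ be a transgressive class of even degree $n>0$, defined over $\Fp$, with $z^{p-1}\neq0$. There are an object $S\in D^b(A)$ and a morphism $S\to C$ that maps $H^*(S)$ isomorphically onto the span of $1,z,\dots,z^{p-1}$. Moreover, there is a class $\zeta\in H^{pn+2}(A,\Fp)$ such that $\kos\zeta$ lies in the thick subcategory generated by $S$.
\end{lemma}

\begin{proof}
Let $T$ be as above, and let $1,\tau$ be the basis of $H^*(T)$ that maps to $1,z$. For $0\leq j<p$, let $S_j$ be the summand of $T^{\otimes j}$ split off by the symmetrizing idempotent. Its cohomology has a basis $\sigma_0,\dots,\sigma_j$, where $\sigma_i$ is the sum of all tensors with $i$ factors $\tau$ and $j-i$ factors $1$. Put $S=S_{p-1}$. The composition $S\to T^{\otimes(p-1)}\to C^{\otimes(p-1)}\to C$ sends $\sigma_i$ to $\binom{p-1}{i}z^i$, which proves the first statement.

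Applying $\eta$ or $\partial$ in the last tensor factor, and then symmetrizing, gives morphisms $S_{p-2}\to S$ and $S\to\Sigma^{-n}S_{p-2}$. The first sends $\sigma_i$ to a nonzero multiple of $\sigma_i$, for $i\leq p-2$. The second sends $\sigma_i$ to $\sigma_{i-1}$, for $i\geq1$. Each has a cone with one-dimensional cohomology. As $A$ is a $p$-group, we get triangles
$$S_{p-2}\to S\to\Sigma^{-(p-1)n}k\xrightarrow{\ \alpha\ }\Sigma S_{p-2},\qquad k\to S\to\Sigma^{-n}S_{p-2}\xrightarrow{\ \beta\ }\Sigma k.$$
Put $\zeta=\Sigma^{n+1}\beta\circ\alpha$. The cones of $\alpha$ and $\beta$ are suspensions of $S$, so the octahedral axiom completes the proof.
\end{proof}

For $1\leq j\leq m$, let $T_j$ be the Koszul object attached to $a_j$, and let $S_{j,i}$ be the object that Lemma~\ref{cells} attaches to $b_j^{p^i}$. For $r\geq0$ define
$$C_r=\bigotimes_{j=1}^m\big(T_j\otimes S_{j,0}\otimes\cdots\otimes S_{j,r-1}\big).$$
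The product of $C$ gives a morphism $C_r\to C$. It maps $H^*(C_r)$ isomorphically onto the span of the monomials with every $n_j<p^r$, so its cone has cohomology in degrees at least $2p^r$. By (\ref{descent}), if $X\in D^b(A)$ has no cohomology in negative degrees, then
\begin{equation}\label{range}
H^l(A,X\otimes C_r)\to H^l(H,X)\quad\mbox{is injective for }l\leq2p^r.
\end{equation}

\begin{theorem}\label{inflation}
For each $h\geq0$ there is an ideal $\mathfrak a\subseteq H^{\ev}(A,\Fp)$, generated by $m(h+1)$ homogeneous elements of positive degree, with the following property. Let $\xi_1,\dots,\xi_n,u$ be homogeneous elements of $H^{\ev}(A,k)$ of positive degree, with $\deg u\leq2p^h$. If the inflation of $u$ annihilates the inflation of $E=\bigotimes_i\kos{\xi_i}$ in $D^b(H)$, then
$$u\in\sqrt{\mathfrak aH^{\ev}(A,k)+(\xi_1,\dots,\xi_n)}.$$
\end{theorem}

\begin{proof}
Let $\mathfrak a$ be generated by the $m$ classes of degree $2$ that define the $T_j$, together with the $mh$ classes $\zeta$ attached to the $S_{j,i}$ with $i<h$. The tensor product $K$ of the Koszul objects of these generators lies in the thick subcategory generated by $C_h$. The objects $Y$ for which $u$ acts locally nilpotently on $H^*(A,E\otimes Y)$ form a thick subcategory. If it contains $C_h$, then it contains $K$, and Lemma~\ref{koszul}(4) gives the result.

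So put $X=E\otimes C_h$ and $N=\deg u$, and let $\gamma\in H^l(A,X)$, $l\geq0$. We show that $u^{l+1}\gamma=0$. Choose $r\geq h$ with $2p^r\geq l+(l+1)N$. Then $C_r=C_h\otimes U$, where $U$ is the tensor product of the $S_{j,i}$ with $h\leq i<r$. The object $U$ has $H^0(U)=k$, and no other cohomology in degrees below $2p^h$. There is therefore a triangle $W\to k\to U\to\Sigma W$ in which $W$ has cohomology in degrees greater than $2p^h$. Tensoring it with $W^{\otimes j}\otimes X$ gives triangles
$$W^{\otimes(j+1)}\otimes X\to W^{\otimes j}\otimes X\to W^{\otimes j}\otimes E\otimes C_r\to\Sigma\big(W^{\otimes(j+1)}\otimes X\big).$$

We claim that, for $0\leq j\leq l+1$, the element $u^j\gamma$ lifts to some
$$\gamma_j\in H^{l+jN}(A,W^{\otimes j}\otimes X).$$
Take $\gamma_0=\gamma$, and suppose that $\gamma_j$ is given with $j\leq l$. By hypothesis $u$ acts as zero on $H^*(H,W^{\otimes j}\otimes E)$. The degree of $u\gamma_j$ is at most $2p^r$, so (\ref{range}) shows that $u\gamma_j$ maps to zero in $H^*(A,W^{\otimes j}\otimes E\otimes C_r)$. It therefore lifts to an element $\gamma_{j+1}$, which proves the claim.

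The cohomology of $W^{\otimes(l+1)}\otimes X$ lies in degrees at least $(l+1)(2p^h+1)$. This number exceeds $l+(l+1)N$. Hence $\gamma_{l+1}=0$, and so $u^{l+1}\gamma=0$.
\end{proof}

Theorem~\ref{inflation} supplies the hypothesis of Proposition~\ref{criterion}.

\begin{theorem}\label{central}
Let $Z$ be a central subgroup of rank $m$ of a finite $p$-group $H$, with $H/Z$ abelian of rank $d$. Suppose that $1\leq n<d-m(2+\lceil\log_pn\rceil)$. If $|k|\geq\aleph_n$, then some tensor product of $n$ phantoms in $k[H]\sMod$ is nonzero. If $k$ is uncountable, then $\sdim k[H]\geq n$.
\end{theorem}

\begin{proof}
Put $h=1+\lceil\log_pn\rceil$, so that $2pn\leq2p^h$, and let $\mathfrak a$ be given by Theorem~\ref{inflation}. The graded ring $R_0=H^{\ev}(A,\Fp)$ is finite over a polynomial subring on $d$ classes of degree $2$. By Krull's theorem,
$$\dim R_0/\mathfrak a\geq d-m(h+1)\geq n+1.$$
So there are a prime $\mathfrak p\supseteq\mathfrak a$ and classes $x_0,\dots,x_n$ of degree $2$ that are algebraically independent in $R_0/\mathfrak p$.

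Let $\mu_1,\dots,\mu_n\in k$ be algebraically independent over $\Fp$. Let $k'$ be an algebraically closed extension of $k$ of infinite transcendence degree, and let $v\in k'$ be transcendental over $k$. The elements $v,\mu_1v,\dots,\mu_nv$ are algebraically independent over $\Fp$. Hence there is an embedding $R_0/\mathfrak p\to k'$ with $x_0\mapsto v$ and $x_i\mapsto\mu_iv$. It induces a $k$-algebra homomorphism $H^{\ev}(A,k)\to k'$ that kills $\mathfrak a$ and each $x_i-\mu_ix_0$, but not $x_0$.

By Theorem~\ref{inflation}, the class $x_0^{pn}$ does not annihilate $E_\mu$ in $D^b(H)$. Now apply Proposition~\ref{criterion} to the inflations of the $x_i$.
\end{proof}

\begin{example}\label{extraspecial}
Let $H$ be a $2$-group with $d\geq1$ generators, none redundant, whose Frattini subgroup is central and elementary abelian of rank $m$. By Jennings' theorem~\cite{Je}, the Loewy length of $k[H]$ is $d+2m+1$. Theorem~\ref{central} and the bound of Fu and Herzog give
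$$d-m(2+\lceil\log_2d\rceil)\;\leq\;\ph_2(H)\;\leq\;d+2m.$$
The Loewy length bound is thus asymptotically sharp whenever $m=o(d/\log d)$. For an extraspecial group of order $2^{1+2n}$ we obtain
$$2n-3-\lceil\log_2n\rceil\;\leq\;\ph_2(H)\;\leq\;2n+2.$$
In this case the equations of Theorem~\ref{inflation} are powers of the first terms of Quillen's regular sequence~\cite{Q}.
\end{example}

\section{The Sectional Rank}

To apply Theorem~\ref{central} to an arbitrary group, we need a subgroup of class at most two that retains most of the sectional rank. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. For a $p$-group $H$, let $V(H)=[H,H]H^q$.

The following lemma is not new. It is a case of a theorem of Gonz\'alez-S\'anchez and Klopsch~\cite[Theorem 3.3]{GK}, which extends results of Thompson~\cite{Th} and Laffey~\cite{La}. We include the short proof.

\begin{lemma}[Thompson's Lemma]\label{thompson}
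Let $H$ be a finite $p$-group such that $|K:V(K)|<|H:V(H)|$ for every proper subgroup $K$. Then $V(H)$ is central in $H$.
\end{lemma}

\begin{proof}
Write $V=V(H)$ and suppose that $[V,H]\neq1$. The hypothesis passes to the quotient by any normal subgroup contained in $V$. We may therefore assume that $[V,H]$ has order $p$, and so is central.

Put $K=C_H(V)$. The commutator map induces a perfect pairing between $H/K$ and $V/(V\cap Z(H))$. Hence
$$|H:K|=|V:V\cap Z(H)|>1.$$
We show that $V(K)$ is central. Since $[H,K,K]\leq[V,K]=1$, the Three Subgroups Lemma shows that $[K,K]$ is central. Let $x\in K$ and $g\in H$, and put $z=[x,g]\in V$. As $z$ commutes with $x$, we have $[x^q,g]=z^q$. As $g^q\in V$ and $[z,g]$ is central, we also have
$$1=[x,g^q]=z^q[z,g]^{\binom q2}=z^q,$$
because $p$ divides $\binom q2$. So $x^q$ is central.

Thus $V(K)\leq V\cap Z(H)$, and $|K:V(K)|\geq|K|/|V\cap Z(H)|=|H:V|$. This contradicts the hypothesis.
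\end{proof}

\begin{theorem}\label{lower}
Let $G$ be a finite group of sectional $p$-rank $s\geq1$. If $|k|\geq\aleph_s$, then $\ph k[G]\geq b_p(s)$. If $k$ is uncountable, then $1+\sdim k[G]\geq b_p(s)$.
\end{theorem}

\begin{proof}
Let $e$ denote $\ph k[G]$ in the first case and $1+\sdim k[G]$ in the second. In both cases $e\geq1$.

Among the $p$-subgroups of $G$ for which $|H:V(H)|$ is largest, choose one, $H$, of least order. By Lemma~\ref{thompson}, the subgroup $Z=V(H)$ is central in $H$. Some $p$-subgroup of $G$ maps onto $(\bbZ/p)^s$, so $|H:Z|\geq p^s$. The abelian group $H/Z$ has exponent dividing $q$. Its rank $d$ therefore equals $s$ if $p$ is odd, and satisfies $s/2\leq d\leq s$ if $p=2$. Let $m\leq s$ be the rank of $Z$.

Apply Lemma~\ref{transfer} and Theorem~\ref{central} first to the group $Z$ with the trivial central subgroup, and then to the group $H$ with the central subgroup $Z$. This gives
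$$e\geq m\qquad\mbox{and}\qquad e\geq d-m(2+\lceil\log_pd\rceil).$$
In each case we take $n$ to be one less than the right side; if that number is not positive, the inequality follows from $e\geq1$. Consequently $d\leq e\,(3+\lceil\log_ps\rceil)$.
\end{proof}

\begin{corollary}\label{blocks}
Let $B$ be a block over an algebraically closed field, whose defect groups have sectional rank $s\geq1$. The Loewy length and the representation dimension of $B$ are at least $1+b_p(s)$.
\end{corollary}

\begin{proof}
Extending to a larger algebraically closed field preserves the defect groups and the Loewy length. It also preserves the global dimension of a finite dimensional algebra, so it does not increase the representation dimension. We may thus assume that $|k|\geq\aleph_s$. By Lemma~\ref{transfer} and Theorem~\ref{lower}, applied to a defect group, $\ph B$ and $1+\sdim B$ are at least $b_p(s)$. The Loewy length of $B$ is at least $1+\ph B$, by~\cite{FH}. The representation dimension of a nonsemisimple self-injective algebra $B$ is at least $2+\sdim B$, by~\cite{R2}.
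\end{proof}

\section{Groups of Bounded Class}

The bound in~\cite{FH} uses one phantom for each Loewy layer. Fewer are needed if each syzygy advances by many layers. The modules used below are those of Auslander's construction~\cite{Au}, with the radical series replaced by an arbitrary filtration. We call the internal degree of a graded module its \emph{weight}.

\begin{proposition}\label{window}
Let $\Lambda$ be a finite dimensional self-injective algebra with a multiplicative filtration $\Lambda=F^0\supseteq F^1\supseteq\cdots\supseteq F^{\ell+1}=0$, where $F^0/F^1=k$, and put $\Gamma=\gr\Lambda$. If $\Tor_g^\Gamma(k,k)$ vanishes in weights at most $\ell$, then $\ph\Lambda\leq g$ and $1+\sdim\Lambda\leq g$.
\end{proposition}

\begin{proof}
Let $M$ be a $\Lambda$-module, filtered by the submodules $F^iM$. Let $N_j$ be the $j$th syzygy in a minimal graded projective resolution of $N_0=\gr M$. For a graded module $N$, let $\overline N$ be its quotient by the part of weight greater than $\ell$; this is an exact functor. We construct filtered modules $M_j$, with $M_0=M$, whose filtrations vanish in weight $\ell+1$ and satisfy $\gr M_j=\overline{N_j}$.

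Given $M_j$, lift the minimal homogeneous generators of $N_j$ of weight at most $\ell$ to $M_j$. The lift of a generator of weight $i$ is annihilated by $F^{\ell+1-i}$. We thus obtain a filtered homomorphism $Q_j\to M_j$, where $Q_j$ is a direct sum of modules $\Lambda/F^{\ell+1-i}$, each generated in weight $i$. The associated graded homomorphism is the truncation of the projective cover of $N_j$, and so is surjective. Because the filtrations are finite, $Q_j\to M_j$ is surjective on each filtration step. Its kernel $M_{j+1}$, with the induced filtration, therefore has $\gr M_{j+1}=\overline{N_{j+1}}$.

The module $N_0$ has a finite filtration whose factors are sums of copies of $k$ in nonnegative weights. So $\Tor_g^\Gamma(k,N_0)$ vanishes in weights at most $\ell$, and $N_g$ is generated in weights greater than $\ell$. Hence $M_g=0$. In the stable category, $M$ is then a $g$-fold extension of $Q_0,\Sigma Q_1,\dots,\Sigma^{g-1}Q_{g-1}$. Lemma~\ref{ghost} gives $\Phi^g=0$. If $M$ is finite dimensional, then so are the $Q_j$, and $\bigoplus_i\Lambda/F^i$ shows that $\sdim\Lambda\leq g-1$.
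\end{proof}

Let $P\neq1$ be a finite $p$-group of class $c$, with lower central series $P=\gamma_1\geq\gamma_2\geq\cdots$. We need a filtration of $k[P]$, of the kind studied by Jennings~\cite{Je} and Lazard~\cite{Lz}, in which elements of large order have small weight. Put $\nu(g)=3^{j-1}$ for $g\in\gamma_j\setminus\gamma_{j+1}$, and $\nu(1)=\infty$. Then $\nu(gh)\geq\min(\nu(g),\nu(h))$, with equality if $\nu(g)\neq\nu(h)$, and $\nu([g,h])\geq3\nu(g)$. Define
$$w(g)=\min_q\;\nu(g^q)/q,$$
where from now on $q$ ranges over $1,p,p^2,\dots$. The function $w$ is invariant under conjugation and inversion. It satisfies $w(g^e)\geq q\,w(g)$ whenever $q$ divides $e$, and
\begin{equation}\label{recursion}
w(g)=\min\big(\nu(g),\,w(g^p)/p\big).
\end{equation}

\begin{lemma}\label{weights}
For $\omega>0$, the set $P_\omega=\{g:w(g)\geq\omega\}$ is a normal subgroup of $P$, and $[P_\omega,P]\leq P_{3\omega}$. If $g,h\in P_\omega$, then $g^ph^p\equiv(gh)^p$ modulo $P_{3p\omega/2}$.
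\end{lemma}

\begin{proof}
We prove by downward induction on $j$ that, for all $\omega$, the set $P_\omega\cap\gamma_j$ is a subgroup and $[P_\omega\cap\gamma_j,P]\leq P_{3\omega}$. This is trivial for $j=c+1$. Assume it for $j+1$, and write $N_\omega=P_\omega\cap\gamma_{j+1}$.

Suppose that $x,y\in P$ and $[x,y]\in N_{3\omega}$. The Hall--Petrescu formula~\cite[III.9.4]{Hu} reads
$$x^qy^q=(xy)^q\prod_{i=2}^qc_i^{\binom qi},\qquad c_i\in\gamma_i(\langle x,y\rangle).$$
By induction, $c_i\in N_{3^{i-1}\omega}$. The largest power of $p$ dividing $\binom qi$ is at least $q/i$, and $3^{i-1}/i\geq3/2$. Hence
\begin{equation}\label{petrescu}
x^qy^q=(xy)^qr\qquad\mbox{with }r\in N_{3q\omega/2}.
\end{equation}

Let $g\in\gamma_j$ and $h\in P$, and suppose that $y=[g,h]\neq1$. Put $\omega=w(y)$, and choose $q$ with $\nu(y^q)=q\omega$. Then $y\in N_\omega$, so $[g,y]\in N_{3\omega}$. Since $gy=h^{-1}gh$, equation (\ref{petrescu}) gives $y^q=[g^q,h]\,r$ with $\nu(r)>q\omega$. Therefore
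$$q\omega=\nu([g^q,h])\geq3\nu(g^q)\geq3q\,w(g),$$
that is, $w([g,h])\geq3w(g)$.

Now let $g,h\in P_\omega\cap\gamma_j$. We have just seen that $[g,h]\in N_{3\omega}$. So (\ref{petrescu}) gives $\nu((gh)^q)\geq q\omega$ for every $q$, and $gh\in P_\omega$. This completes the induction. The last assertion is (\ref{petrescu}) with $q=p$.
\end{proof}

\begin{theorem}\label{upper}
If a Sylow $p$-subgroup of $G$ has sectional rank $s\geq1$ and nilpotency class $c$, then $\ph k[G]$ and $1+\sdim k[G]$ are at most $(3^c+c)s$, for every field $k$ of characteristic $p$.
\end{theorem}

\begin{proof}
By Lemma~\ref{transfer} we may assume that $G=P$ is a $p$-group. By Lemma~\ref{weights}, each quotient $L_\omega=P_\omega/P_{>\omega}$ is elementary abelian, of rank at most $s$, and the $p$th power map induces homomorphisms $L_\omega\to L_{p\omega}$. Choose a homogeneous Jordan basis for the resulting nilpotent operator on $\bigoplus_\omega L_\omega$. It consists of strings, represented by
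$$g_i,\;g_i^p,\;\dots,\;g_i^{q_i/p}\qquad(1\leq i\leq n),$$
and $\prod_iq_i=|P|$. Put $w_i=w(g_i)$.

The last member $h$ of the $i$th string satisfies $w(h)=q_iw_i/p$ and $w(h^p)>p\,w(h)$. By (\ref{recursion}), $w(h)=\nu(h)\in\{1,3,\dots,3^{c-1}\}$. At most $s$ strings end in each of these weights. Hence
\begin{equation}\label{counts}
n\leq cs,\qquad q_iw_i\geq p,\qquad\sum_iq_iw_i\leq ps\,(3^c-1)/2.
\end{equation}

Let $F^\omega\subseteq k[P]$ be spanned by the products $(h_1-1)\cdots(h_l-1)$, $l\geq0$, with $h_j\neq1$ and $\sum_jw(h_j)\geq\omega$. This filtration is multiplicative. It is finite, because the augmentation ideal is nilpotent, and its weights become integers when multiplied by $|P|$. Let $\Gamma$ be the associated graded algebra. The identities
\begin{gather*}
(g-1)(h-1)-(h-1)(g-1)=hg\,([g,h]-1),\\
gh-1=(g-1)+(h-1)+(g-1)(h-1),\qquad g^p-1=(g-1)^p
\end{gather*}
and the inequality $w([g,h])\geq3\max(w(g),w(h))$ show that $\Gamma$ is commutative. They also show that it is generated by the classes $X_i$ of the $g_i-1$, and that $X_i^{q_i}=0$. Comparing dimensions, we find that
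$$\Gamma=k[X_1,\dots,X_n]/(X_1^{q_1},\dots,X_n^{q_n}),$$
with $X_i$ of weight $w_i$. By (\ref{counts}), the top weight $\sum_i(q_i-1)w_i$ of $\Gamma$ is less than $ps(3^c-1)/2$.

The minimal resolution of $k$ over $\Gamma$ is the tensor product of $n$ periodic resolutions. In the $i$th of these, the generator in homological degree $j$ has weight at least $\lfloor j/2\rfloor q_iw_i\geq p(j-1)/2$. So $\Tor^\Gamma_g(k,k)$ lies in weights at least $p(g-n)/2$. Proposition~\ref{window} now applies with $g=n+(3^c-1)s\leq(3^c+c)s$.
\end{proof}

Theorems~\ref{lower} and~\ref{upper} combine to give the following.

\begin{corollary}
If a Sylow $p$-subgroup of $G$ has sectional rank $s\geq1$ and class $c$, then
$$b_p(s)\leq\ph_p(G)\leq(3^c+c)s.$$
In particular, $\log\ph_p(G)/\log s\to1$ along any sequence of pairs $(G,p)$ with $s\to\infty$ and $c=o(\log s)$. If $p\geq s$, then $s/4\leq\ph_p(G)\leq(3^c+c)s$. The same statements hold for $1+\sdim k[G]$ over an uncountable field.
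\end{corollary}

The logarithm in $b_p(s)$ counts the transgressions of the classes $b_j^{p^i}$ that Theorem~\ref{inflation} treats as equations. We do not know whether it can be removed.

\begin{thebibliography}{99}

\bibitem{AW} J.F.~Adams and G.~Walker, An example in homotopy theory, \emph{Proc. Cambridge Philos. Soc.} 60 (1964).

\bibitem{Au} M.~Auslander, \emph{Representation Dimension of Artin Algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem{BL} D.~Baer and H.~Lenzing, A homological approach to representations of algebras I: the wild case, \emph{J. Pure Appl. Algebra} 24 (1982).

\bibitem{B2} D.J.~Benson, \emph{Representations and Cohomology II}, Cambridge University Press, 1991.

\bibitem{Ben} D.J.~Benson, Phantom maps and purity in modular representation theory, III, \emph{J. Algebra} 248 (2002).

\bibitem{BG} D.J.~Benson and G.Ph.~Gnacadja, Phantom maps and purity in modular representation theory, I, \emph{Fund. Math.} 161 (1999), 37--91.

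\bibitem{BE} P.A.~Bergh and K.~Erdmann, The representation dimension of Hecke algebras and symmetric groups, \emph{Adv. Math.} 228 (2011).

\bibitem{BIKO} P.A.~Bergh, S.B.~Iyengar, H.~Krause and S.~Oppermann, Dimensions of triangulated categories via Koszul objects, \emph{Math. Z.} 265 (2010).

\bibitem{Chr} J.D.~Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, \emph{Adv. Math.} 136 (1998).

\bibitem{ChS} J.D.~Christensen and N.P.~Strickland, Phantom maps and homology theories, \emph{Topology} 37 (1998).

\bibitem{FH} X.H.~Fu and I.~Herzog, Powers of the phantom ideal, arXiv:1312.5348.

\bibitem{Gn} G.Ph.~Gnacadja, Phantom maps in the stable module category, \emph{J. Algebra} 201 (1998).

\bibitem{GK} J.~Gonz\'alez-S\'anchez and B.~Klopsch, On $w$-maximal groups, \emph{J. Algebra} 328 (2011); arXiv:1003.6048.

\bibitem{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

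\bibitem{Je} S.A.~Jennings, The structure of the group ring of a $p$-group over a modular field, \emph{Trans. Amer. Math. Soc.} 50 (1941).

\bibitem{La} T.J.~Laffey, The minimum number of generators of a finite $p$-group, \emph{Bull. London Math. Soc.} 5 (1973).

\bibitem{Lz} M.~Lazard, Sur les groupes nilpotents et les anneaux de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} 71 (1954).

\bibitem{Lin} M.~Linckelmann, Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero, \emph{Bull. London Math. Soc.} 43 (2011).

\bibitem{Ols} A.Yu.~Ol'shanskii, The number of generators and orders of abelian subgroups of finite $p$-groups, \emph{Math. Notes} 23 (1978).

\bibitem{O1} S.~Oppermann, A lower bound for the representation dimension of $kC_p^n$, \emph{Math. Z.} 256 (2007), 481--490.

\bibitem{O2} S.~Oppermann, Lower bounds for Auslander's representation dimension, \emph{Duke Math. J.} 148 (2009), 211--249.

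\bibitem{Os} B.L.~Osofsky, Homological dimension and the continuum hypothesis, \emph{Trans. Amer. Math. Soc.} 132 (1968).

\bibitem{Q} D.~Quillen, The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups, \emph{Math. Ann.} 194 (1971).

\bibitem{R1} R.~Rouquier, Dimensions of triangulated categories, \emph{J. K-Theory} 1 (2008).

\bibitem{R2} R.~Rouquier, Representation dimension of exterior algebras, \emph{Invent. Math.} 165 (2006), 357--367.

\bibitem{Th} J.G.~Thompson, A replacement theorem for $p$-groups and a conjecture, \emph{J. Algebra} 13 (1969).

\bibitem{Xi} C.C.~Xi, On the representation dimension of finite dimensional algebras, \emph{J. Algebra} 226 (2000).

\end{thebibliography}

\end{document}
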